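\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bigOt}{\tilde{\mathcal{O}}}
\newcommand{\Walk}{\texttt{Walk}}
\newcommand{\Assign}{\texttt{Assign}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\lag}{\operatorname{lag}}

\title{From logarithmic sequential time to constant parallel time\\ for dynamic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a general translation of sequential dynamic algorithms into parallel ones with $\bigO(n^\epsilon)$ work on the common CRCW PRAM. Every pointer machine algorithm with worst-case time $\bigO(\log n)$ can be run in parallel time $\bigO(\log\log n)$, and in \emph{constant} time if it has only polynomially many execution traces. The latter holds for all such algorithms whose pointer graph excludes a fixed minor, that are purely functional, or that work level by level. The translation rests on a deterministic data structure that follows any path of logarithmic length in a changing pointer graph in constant time. By a separate argument, the work for directed reachability in constant time is lowered from about $n^{12}$ to $o(n^3)$, and to $o(n^2)$ with randomisation.
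\end{abstract}

\section{Introduction}

Which sequential dynamic algorithms have counterparts that run in constant parallel time with little work? The question links two fields. In Dynamic Algorithms, one minimises the sequential time per operation. In Dynamic Complexity~\cite{PI97}, one asks for updates by first-order formulas, which amounts to constant time on a CRCW PRAM with polynomially many processors~\cite{Imm89}.

Schmidt and Schwentick~\cite{SS23} name this question as the motivation for their constant-time algorithms for connectivity and bipartiteness, which need $\bigO(n^{1/2+\epsilon})$ work. A large part of their construction redesigns a single sequential data structure, the $(a,b)$-tree with split and join. Other results of this kind, for instance on regular string and tree languages~\cite{SSTVZ21,SST23}, also come with data structures designed for the problem at hand.

We show that no redesign is needed for a large class of algorithms. We consider \emph{pointer algorithms}, which work on linked records and may add, subtract and compare numbers. Most classical tree-based data structures are of this kind. For every $\epsilon>0$, \emph{every} pointer algorithm with time $\bigO(\log n)$ per operation can be simulated with $\bigO(n^\epsilon)$ work in time $\bigO(\log\log n)$. The time is constant in each of the following cases.
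\begin{description}
\item[Minor-free algorithms.] Between operations, the graph formed by the pointers excludes a fixed minor. For example, it is planar or has bounded treewidth.
\item[Functional algorithms.] Records are never modified after their creation. They may be shared in an arbitrary way.
\item[Levelled algorithms.] An operation makes a bounded number of sweeps through a hierarchy and takes a bounded number of steps on each level.
\end{description}
The simulation is deterministic, its bounds hold in the worst case, and it does not depend on the problem that the algorithm solves.

The starting point is an old idea: try many possible executions in parallel and check which one is the true one. The difficulty lies in the check. Even if all decisions of the algorithm are known, it still follows a chain of $\Theta(\log n)$ pointers, and each address depends on the previous one. One could store, for every record, the ends of all short paths that start there. But a single assignment can invalidate the tables of almost all records.

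We therefore let the tables go out of date in a controlled way. An old table is correct up to the first pointer on the path that has changed since the table was made. That pointer is younger than the table, and we arrange that its target has a table which is younger still, by a factor $n^{\Omega(1)}$. After a bounded number of such steps one arrives at a table that is up to date.

Our second result concerns directed reachability. Schmidt and Schwentick pose it as a challenge and put the work of the algorithm from~\cite{DKMSZ18} at roughly $n^{12}$. For every constant $c$, we obtain constant time with $\bigO(n^3/\log^c n)$ work deterministically and with $\bigO(n^2/\log^c n)$ work using randomisation. The second bound is below the size of the adjacency matrix, and it also holds for the size of a maximum matching in a general graph. This part combines known algebraic techniques. It falls short of the truly subquadratic sequential bounds~\cite{San04,BNS19}.

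\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes the two machine models. Section~\ref{sec:pointer} proves the simulation theorem and gives examples. Section~\ref{sec:reach} treats reachability and matching.

\paragraph{Related work.}
Constant-time algorithms with $\bigO(n^\epsilon)$ work are known for regular string and tree languages under local changes~\cite{SSTVZ21,SST23}. Albert~\cite{Alb26} studies longest common extensions in the same setting. We are not aware of an earlier result that applies to a whole class of sequential dynamic algorithms.

Speeding up a \emph{static} computation by handling blocks of steps with exponentially many processors is classical, see Dymond and Tompa~\cite{DT85} and Mak~\cite{Mak97}. There, the resources are measured against the whole computation. Here, the memory is exponentially larger than the time of an operation, and the simulation may touch only a small part of it. Grouping changes by geometrically growing ages is familiar from the chronogram method~\cite{FS89}. The sources of Section~\ref{sec:reach} are named there.

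\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $n$ is sufficiently large, and $\bigOt$ hides factors that are polylogarithmic in~$n$.

\paragraph{Dynamic algorithms and PRAMs.}
A dynamic problem is given by its change and query operations and has a size parameter $n$ that is fixed at the start. As in~\cite{SS23}, time and work are counted per operation and the initialisation is not charged. All our initialisations take polynomial time.

We use the \emph{common} CRCW PRAM, in which processors that write to the same location in the same step must write the same value. Words have $\bigO(\log n)$ bits and arithmetic on words takes constant time. The \emph{work} is the total number of steps of all processors.

Small instances of several problems can be solved in constant time. The following facts are standard; part~(3) goes back to Nepomnja\v{s}\v{c}i\u{\i}~\cite{Nep70}.

\begin{lemma}\label{lem:small}
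Let $0<\delta\le1$ be a constant. Each of the following takes constant time.
\begin{enumerate}[(1)]
\item Finding the first or last $1$ among $m$ bits, with $\bigO(m^{3/2})$ work.
\item Adding polylogarithmically many integers of $\bigO(\log n)$ bits, with $\bigO(n^\delta)$ work.
\item Given $g\colon S\to S$ on a set of polylogarithmic size, computing $g^r$ for some $r\ge\log n$, with $\bigO(n^\delta)$ work.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cut the bits into $\sqrt m$ blocks. Find the first non-zero block, and then the first $1$ in it, by comparing all pairs. The last $1$ is found in the same way.

For (2), note that a tabulated function of at most $\frac\delta2\log n$ separately stored bits can be evaluated with $\bigOt(n^{\delta/2})$ work. One processor per possible argument and bit position crosses out the wrong arguments, and the remaining argument is looked up. We may assume that there are at most $\log n$ summands, since a bounded number of rounds then handles the general case. We add positive and negative summands separately. First count the ones in each bit position by a bounded number of look-ups. The counts are below $2^\lambda$, where $\lambda=\lceil\log\log n\rceil+1$. Cut the positions into blocks of length $\lambda$. The weighted sum of the counts in a block is below $2^{2\lambda}$ and depends on $\lambda^2$ bits, so it can be looked up. The sums of the even blocks occupy disjoint bit ranges, and so do those of the odd blocks. Pack them into two integers by a bounded number of look-ups and add these.

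For (3), let $q=\lceil\sqrt{\log n}\,\rceil$. Test, for each of the $|S|^{q+1}=n^{o(1)}$ sequences $s_0,\dots,s_q$, whether $s_{i+1}=g(s_i)$ for all $i$. This yields $g^q$. A second round yields $g^{q^2}$.
\end{proof}

\paragraph{Pointer algorithms.}
We use pointer machines~\cite{Tar79,Sch80} with numbers. The \emph{heap} consists of $N\le n^{\bigO(1)}$ records. Each record has $d\ge2$ pointer fields and a bounded number of number fields, where $d$ is a constant. Every pointer field holds a record; \texttt{nil} is a special record. There is no bound on the number of pointers to a record. Unused records are kept in a linked list.

A \emph{pointer algorithm} is a fixed program with a bounded number of pointer registers $p,q,\dots$ and number registers $x,y,z,\dots$. Its instructions are
\begin{itemize}
\item the \emph{loads} $p\gets q.f$ and $x\gets q.g$, and the \emph{stores} $q.f\gets p$ and $q.g\gets x$, for a pointer field $f$ and a number field $g$;
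\item $p\gets q$, $x\gets y\pm z$, and the assignment of a constant to $x$;
\item \emph{branches} on $p=q$, or on a fixed predicate of the number registers that one processor can evaluate in constant time, such as $x<y$;
\item \texttt{halt}.
\end{itemize}
All numbers that occur must have $\bigO(\log n)$ bits. An operation receives its arguments and leaves its results in registers.

For a bound $T$, a \emph{$T$-run} starts at some program position and lasts until it halts or has made $T$ steps. Its \emph{trace} consists of the starting position and one symbol per step:
\begin{itemize}
\item for a branch, the outcome $0$ or $1$;
\item for a load, the number of the last earlier step of this run that stored into the same field of the same record, or $0$ if there is none;
\item for any other step, $0$.
\end{itemize}
A trace mentions neither the records nor the numbers that are involved. An algorithm has \emph{few traces} if each operation takes at most $T=\bigO(\log n)$ steps and a list containing the traces of all its operations can be computed in time polynomial in $n$. The list may contain further strings.

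\section{Pointer algorithms}\label{sec:pointer}

This section proves our main result.

\begin{theorem}\label{thm:main}
For every pointer algorithm and every $\epsilon>0$, there is a deterministic simulation on a common CRCW PRAM with $\bigO(n^\epsilon)$ processors and the following worst-case bounds.
\begin{enumerate}[(a)]
\item An operation of $s$ steps takes time $\bigO(1+s\log\log n/\log n)$.
\item If the algorithm has few traces, every operation takes constant time. This is the case if its operations take $\bigO(\log n)$ steps and it is minor-free, functional or levelled.
\end{enumerate}
\end{theorem}

The three classes in (b) are defined formally in Subsection~\ref{sec:few}. The proof has three parts. The first one provides a data type \textsc{Walks}, which stores the pointer fields of a heap. We call a pair $(v,f)$ of a record and a pointer field a \emph{cell}. For a bound $T=\bigO(\log n)$, the data type has two operations.
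\begin{itemize}
\item $\Walk(v,w)$ returns the record that is reached from $v$ by following the word $w$ of at most $T$ pointer fields.
\item $\Assign(U)$ executes an array $U$ of at most $T$ assignments to distinct cells.
\end{itemize}

\begin{proposition}\label{prop:walks}
For every constant $0<\delta\le1$, \textsc{Walks} can be implemented in constant time, with polylogarithmic work for $\Walk$ and $\bigOt(n^{3\delta})$ work for $\Assign$. Calls of $\Walk$ do not change the data structure and can run in parallel.
\end{proposition}

The second part uses this data type to find the trace of a run. The third part counts traces.

\begin{proposition}\label{prop:run}
Let $T=\bigO(\log n)$, let $0<\delta\le1$ be a constant, and let a list of polynomially many strings be given at initialisation. Every $T$-run whose trace is in the list can be simulated in constant time with $\bigOt(n^{3\delta})$ work.
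\end{proposition}

\begin{proposition}\label{prop:few}
A minor-free, functional or levelled algorithm whose operations take $\bigO(\log n)$ steps has few traces.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\min(1,\epsilon/4)$. Part (b) follows from Propositions~\ref{prop:run} and~\ref{prop:few}. For (a), cut each operation into $T$-runs for $T=\lceil\log n/\log\log n\rceil$. There are only $\bigO((T+1)^{T+1})=n^{\bigO(1)}$ strings that consist of a program position and at most $T$ symbols from $\{0,\dots,T\}$. Apply Proposition~\ref{prop:run} to the list of all of them.
\end{proof}

\subsection{Following paths in a changing heap}

\begin{proof}[Proof of Proposition~\ref{prop:walks}]
The records are numbered $0,\dots,N-1$, where $N\ge2$. Let
\[
b=\lfloor\delta\log_d n\rfloor,\qquad B=\lceil n^\delta\rceil,\qquad L=\lceil\log_B N\rceil .
\]
Then $L=\bigO(1)$, and there are at most $2n^\delta$ words of length at most $b$. We call them \emph{short}. A word of length at most $T$ is a concatenation of a bounded number of short words, so it suffices to implement $\Walk$ for short words.

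\emph{The data structure.}
Time is measured in calls of $\Assign$. Let $H_t$ be the heap after call $t$, and let $H_0$ be the initial heap. Besides the current heap we store the following.
\begin{itemize}
\item For each record $v$, a time $r(v)$ and a table that gives, for every short word $w$, the record reached from $v$ along $w$ in $H_{r(v)}$. Initially, $r(v)=0$.
\item For each cell $e$ that has been assigned, the time $a(e)$ of its last assignment.
\item For each of the last $N$ calls, its \emph{targets}, that is, the records that it assigned to cells.
\end{itemize}
At time $t$, we write $\lag(v)=t-r(v)$ and $\age(e)=t-a(e)$. A cell that has never been assigned has age $\infty$.

To \emph{refresh} $v$ in call $t$ means to compute its table for $H_t$ and to set $r(v)=t$. Let
\[
A=\{\,iB^j \mid 0\le i<B,\ j\ge0,\ iB^j<N\,\},
\]
so that $|A|\le BL$. Call $t$ refreshes the record $t\bmod N$ and all targets of the calls $t-\alpha$ with $\alpha\in A$ and $\alpha<t$. As $0\in A$, these include its own targets. This schedule guarantees two invariants.
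\begin{enumerate}[({I}1)]
\item Every record $v$ has $\lag(v)<N$.
\item If $j\ge0$ and a cell $e$ with $\age(e)<\min(N,B^{j+1})$ points to $v$, then $\lag(v)<B^j$.
\end{enumerate}
The first holds because each record is refreshed at least once in any $N$ consecutive calls. For the second, let $\alpha=\lfloor\age(e)/B^j\rfloor B^j$. Then $\alpha\in A$ and $\alpha\le\age(e)$. Since $v$ is a target of call $a(e)$, it was refreshed in call $a(e)+\alpha$. Hence $\lag(v)\le\age(e)-\alpha<B^j$.

\emph{The operation $\Walk$.}
Let $w=f_1\cdots f_m$ be short. For all $i\le m$ in parallel, read the entry $v_i$ for $f_1\cdots f_i$ from the table of $v$, where $v_0=v$. Using Lemma~\ref{lem:small}(1), find the least $i<m$ for which the cell $e=(v_i,f_{i+1})$ satisfies $\age(e)<\lag(v)$.

A cell of age at least $\lag(v)$ has the same content now as in $H_{r(v)}$. So if there is no such $i$, the answer is $v_m$. Otherwise, $v_0,\dots,v_i$ is also the beginning of the path in the current heap. We read the current content $v'$ of $e$ and repeat the procedure with $v'$ and $f_{i+2}\cdots f_m$.

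We claim that there are at most $L+1$ iterations. Suppose that an iteration starts with $\lag(v)<B^j$ and finds a cell $e$. By (I1),
\[
0\le\age(e)<\lag(v)<\min(N,B^j).
\]
Thus $j\ge1$, and (I2) gives $\lag(v')<B^{j-1}$. The first iteration starts with $\lag(v)<N\le B^L$, which proves the claim. Each iteration takes constant time and polylogarithmic work.

\emph{The operation $\Assign$.}
Suppose that call $t$ assigns the records $z_1,\dots,z_u$ to the cells $e_1,\dots,e_u$. We compute all new tables before anything is changed, so $\Walk$ is available for $H_{t-1}$. A path in $H_t$ may use the new pointers many times, but each use leads to one of only $u$ records.

Fix a record $z_0$ that is to be refreshed and a short word $f_1\cdots f_m$. A \emph{state} is a pair $(h,i)$ with $0\le h\le u$ and $0\le i\le m$. It stands for being at $z_h$ after reading $i$ letters. For each state, parallel calls of $\Walk$ give the path $y_i=z_h,y_{i+1},\dots,y_m$ along $f_{i+1}\cdots f_m$ in $H_{t-1}$. Find the least $\ell$ with $i\le\ell<m$ such that $(y_\ell,f_{\ell+1})$ is one of the assigned cells, say $e_{h'}$, and put
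\[
g(h,i)=(h',\ell+1).
\]
If there is no such $\ell$, put $g(h,i)=(h,i)$ and label the state with $y_m$.

The paths in $H_{t-1}$ and $H_t$ agree until they meet an assigned cell. Hence the path from $z_0$ in $H_t$ passes through the states $(0,0),g(0,0),g^2(0,0),\dots$ and ends at the label of the fixed point of this sequence. The second component grows until the fixed point is reached, so at most $b\le\log n$ applications of $g$ are needed. Lemma~\ref{lem:small}(3) finds the fixed point.

One table entry thus costs $\bigO(n^\delta)$ work. There are at most $1+TBL$ records to refresh, each with at most $2n^\delta$ entries. All entries are computed in parallel, with $\bigOt(n^{3\delta})$ work in total. Finally we write the tables, the assignments, the times and the list of targets. If a record is refreshed more than once, the same values are written, as the common model requires.

It remains to keep the times within a word. We store them modulo $2N$. In call $t$, each cell of record $t\bmod N$ whose age is at least $N$ is given age $\infty$. By (I1), this does not affect any test $\age(e)<\lag(v)$, and all finite ages stay below $2N$.
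\end{proof}

\subsection{Finding the trace of a run}

There are too many strings in the list to check all of them. However, checking a wrong string reveals whether the true trace comes before or after it in lexicographic order. We can therefore search for the trace.

\begin{proof}[Proof of Proposition~\ref{prop:run}]
The pointer fields are kept in \textsc{Walks}, and the number fields and registers are kept in arrays. Nothing is changed until the trace is known.

\emph{Symbolic execution.}
We describe the contents of registers by terms that refer to the state at the \emph{start} of the run. A \emph{pointer term} $(p,w)$ denotes the record reached from the content of register $p$ along the word $w$. A \emph{number term} is an integer linear combination of the constant $1$, of number registers, and of expressions $(p,w).g$ for number fields $g$.

At initialisation, we execute the program symbolically along each string $\tau$ of the list. Every register starts with the term that denotes its own content. Step $s$ uses the symbol $\tau_s$ as follows.
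\begin{itemize}
\item A branch is taken according to $\tau_s$.
\item A store only records the terms of its address and its value.
\item If $\tau_s=0$, a load of field $f$ or $g$ at the address $(p,w)$ yields $(p,wf)$ or $(p,w).g$, respectively. If $\tau_s=j>0$, it yields the term stored in step $j$.
\item The other instructions copy, add or subtract terms, or set a register to a constant.
\end{itemize}
We discard $\tau$ if a symbol does not fit its instruction. In particular, a positive symbol of a load has to name an earlier store with the same field name. We also discard $\tau$ unless it ends exactly when the program halts or has made $T$ steps. No actual trace is discarded, and no remaining string is a proper prefix of another. For each starting position, we store the remaining strings in lexicographic order without repetitions, together with their terms.

Each string has $\bigO(T)$ terms. Their words have length at most $T$. Each number term has $\bigO(T)$ summands, with coefficients of absolute value $\bigO(2^T)=n^{\bigO(1)}$.

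\emph{Comparing a string with the true trace.}
Let $\tau^*$ be the unknown trace of the run, and let $\tau$ be a stored string with the same starting position. We evaluate all pointer terms of $\tau$ by parallel calls of $\Walk$ and then all number terms by Lemma~\ref{lem:small}(2). From these values we compute a symbol $\sigma_s$ for every step $s$, in parallel. For a branch, $\sigma_s$ is the outcome of its test on the computed values. For a load, $\sigma_s$ is the last earlier store with the same field name whose address has the same value, or $0$ if there is none. For other steps, $\sigma_s=0$. This takes constant time and $\bigOt(n^\delta)$ work.

Suppose that $\tau$ and $\tau^*$ agree on the steps before $s$. We claim that the symbolic execution and the run then reach the same instruction in step $s$, and that all terms of registers and stores up to this point evaluate to the values in the run. This follows by induction on $s$, and only loads need an argument. If the true symbol of a load is $0$, the field has not been written in this run and still has its initial content. If the true symbol is $j>0$, the field holds the value stored in step $j$. In both cases the load yields the correct term.

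By the claim, $\sigma_s=\tau^*_s$ whenever the two strings agree before $s$. So if $\tau=\tau^*$, then $\sigma_s=\tau_s$ for all $s$. Otherwise the two strings have a first position $s$ at which they differ, since neither is a prefix of the other. This is also the first position with $\sigma_s\ne\tau_s$, and $\tau^*$ precedes $\tau$ if and only if $\sigma_s<\tau_s$. By Lemma~\ref{lem:small}(1), we can thus compare $\tau$ with $\tau^*$ in constant time.

\emph{Searching and committing.}
We keep an interval of the sorted list that contains $\tau^*$. In each round, we compare $\tau^*$ with $\lceil n^\delta\rceil$ evenly spaced strings of the interval in parallel. This either finds $\tau^*$ or shrinks the interval by a factor $\Omega(n^\delta)$. As the list has polynomial length, a bounded number of rounds and $\bigOt(n^{2\delta})$ work suffice.

The evaluated terms of $\tau^*$ give the final contents of the registers and the addresses and values of all stores. We drop each store that is followed by another one to the same field of the same record. The remaining pointer stores are executed by one call of $\Assign$. The number fields and registers are written directly.
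\end{proof}

\subsection{Algorithms with few traces}\label{sec:few}

The branches of a run with $T=\bigO(\log n)$ steps have only polynomially many outcomes. The symbols of the loads, however, can carry $\Theta(T\log T)$ bits. This is the source of the factor $\log\log n$ in Theorem~\ref{thm:main}(a). Each of the following conditions removes it.

An algorithm is \emph{minor-free} if there is a fixed graph that is not a minor of the heap at the start of any operation. Here the heap is viewed as a simple undirected graph in which two records are adjacent if one points to the other. The heap is unrestricted during an operation.

An algorithm is \emph{functional} if it stores only to initialise a record that it has just taken from the list of unused records. It accesses this list in no other way and never returns records to it. This covers strict purely functional programs without garbage collection, and hence for polynomially many operations.

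An algorithm is \emph{levelled} if each operation consists of a bounded number of \emph{sweeps} and a bounded number of further steps. A sweep visits the levels $0,\dots,h$, for some $h$, in ascending or descending order. It spends at least one and at most a bounded number of steps on each. For each operation, it must be possible to assign levels to the records so that the steps spent on level $i$ access only records of the levels $i-1$, $i$ and $i+1$.

We need two published facts. Graphs with $m$ vertices that exclude a fixed minor have balanced separators of size $\bigO(\sqrt m)$~\cite{AST90}. In a class that has such separators and is closed under subgraphs, every graph with $m$ vertices can be encoded, up to isomorphism, by $\bigO(m)$ bits, and decoded in polynomial time~\cite{BBK03}.

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Let $T=\bigO(\log n)$ bound the number of steps. In each case we describe the trace of an operation by $\bigO(T)$ bits, from which it can be recovered in polynomial time. The list is obtained by trying all descriptions and skipping those that cannot be decoded. Every description contains the starting position and the outcomes of all branches. These determine the sequence of instructions, so only the symbols of the loads remain.

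For a minor-free algorithm, consider the following graph $K$. Its vertices are the $\bigO(T)$ records that appear in a register during the operation. Its edges are the at most $T$ pointers read by loads with symbol $0$. They are all present at the start of the operation, so the simple graph underlying $K$ excludes the fixed minor and has an encoding of $\bigO(T)$ bits. A bounded number of further bits per edge and vertex give the directions, the field names and the loops. Another $\bigO(\log T)$ bits give the initial positions of the pointer registers. We can now replay all pointer instructions on this copy of $K$. The replay shows which vertex each load and store accesses, and thus determines the trace.

For a functional algorithm, no further bits are needed. A pointer to a record that is created during the operation can only originate from the step that creates it. By following the copies, stores and loads in the instruction sequence, we therefore know at each step which registers point to new records, and to which ones. A load from a new record refers to the last store into that field of the record, if there is one. All other loads have symbol $0$.

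For a levelled algorithm, $\bigO(T)$ bits give the division of the steps into sweeps, visits and further steps, and the directions of the sweeps. This determines the level of every step in a sweep. A load on level $i$ can only refer to a store on one of the levels $i-2,\dots,i+2$ or to one of the further steps. There is a bounded number of these candidates, so a bounded number of bits identifies its symbol. The loads among the further steps need $\bigO(\log T)$ bits in total.
\end{proof}

The first argument applies to every run of $\bigO(\log n)$ steps that starts in a heap without the fixed minor. So if the heap excludes that minor at all times, an operation of $s$ steps takes parallel time $\bigO(1+s/\log n)$. Amortised time $\bigO(\log n)$ then becomes amortised constant time.

We illustrate the theorem with two problems whose operations rearrange large parts of the input at once.

\begin{corollary}\label{cor:examples}
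For every $\epsilon>0$, the following can be maintained deterministically in constant time with $\bigO(n^\epsilon)$ work per operation.
\begin{enumerate}[(1)]
\item Strings of total length $n$ under splitting, concatenation, reversal and letter changes, with membership queries for a fixed regular language.
\item A forest with $n$ nodes and edge weights of $\bigO(\log n)$ bits under link and cut. Queries ask whether two nodes are connected, for a heaviest edge on the path between them, or whether the tree of a node satisfies a fixed sentence of monadic second-order logic.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), store each string in an AVL tree with lazy reversal bits. Each node holds its height, its size, and the transition functions of a finite automaton for its substring and for the reversed substring. All operations take $\bigO(\log n)$ steps. Between operations, the heap without \texttt{nil} is a forest, so the heap has no $K_4$-minor.

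For (2), replace each node by a path of marked auxiliary edges, so that all degrees are at most three. Each change becomes a bounded number of links and cuts. Use Frederickson's topology trees~\cite{Fre97}. They have $\bigO(\log n)$ levels of clusters. Each cluster has at most two children and at most three neighbours on its own level. A link or cut rebuilds a bounded number of clusters per level, from the bottom up, by inspecting their neighbours, children and parents. Each cluster also stores the heaviest edge between its boundary nodes, the weight of that edge, and its monadic second-order type of suitable fixed rank, with the boundary nodes marked. These data are computed from the children in constant time, and queries ascend from the given nodes. If freed records are collected in a separate list and returned together at the end of the operation, the algorithm is levelled.
\end{proof}

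\section{Directed reachability}\label{sec:reach}

The problem \textsc{Reachability} maintains a directed graph with $n$ nodes under edge insertions and deletions. A query asks whether there is a path between two given nodes. The problem \textsc{Matching} maintains an undirected graph under the same changes and asks for the size of a maximum matching.

\begin{theorem}\label{thm:reach}
For all constants $a,c>0$, the following work bounds per operation can be achieved in constant time on a common CRCW PRAM.
\begin{itemize}
\item $\bigO(n^3/\log^c n)$ for \textsc{Reachability}, deterministically.
\item $\bigO(n^2/\log^c n)$ for \textsc{Reachability} and \textsc{Matching}, with a randomised initialisation. In every fixed sequence of operations, each answer is wrong with probability at most $n^{-a}$.
\end{itemize}
\end{theorem}

The reductions to linear algebra over small fields follow \cite{DKMSZ18,Lov79,San04}. That the rank can be maintained by a bounded number of elimination steps per change is known from \cite{FF09,DKMSZ18}. Collecting rank-one changes and applying them by fast matrix multiplication is due to Sankowski~\cite{San04}. We arrange these tools so that no operation has to add more than polylogarithmically many numbers at a time.

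\begin{proposition}\label{prop:rank}
Let $p\le n^{\bigO(1)}$ be a prime and $c>0$ a constant. An $n\times n$ matrix over $\mathbb F_p$ can be maintained under changes of single entries in constant time with $\bigO(n^2/\log^c n)$ work. Within the same bounds one can query its rank and, if it is invertible, any entry of its inverse.
\end{proposition}

A table of inverses in $\mathbb F_p$ is computed at initialisation. We first show how to store a matrix without rewriting it after each change.

\begin{lemma}\label{lem:lazy}
Within the bounds of Proposition~\ref{prop:rank}, one can maintain an $n\times2n$ matrix $M$ over $\mathbb F_p$ under changes $M\gets M+xy^{\mathsf T}$, and read any row or column.
\end{lemma}

\begin{proof}
Let $k$ be the least power of two that is at least $\log^{6c}n$. Divide the changes into phases of length $k$. We store the matrix $M_0$ from the start of the previous phase and the at most $2k$ pairs $(x,y)$ received since then. An entry of $M$ is a sum of at most $2k+1$ terms. By Lemma~\ref{lem:small}(2), a row or column can be read with $\bigO(n^{3/2})$ work.

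During a phase, we compute the sum of $M_0$ and the changes of the previous phase in a second array, which replaces $M_0$ when the phase ends. This requires the product of an $n\times k$ and a $k\times2n$ matrix, that is, $\bigO(n^2/k^2)$ products of $k\times k$ matrices. Strassen's algorithm~\cite{Str69} gives an arithmetic circuit of size $S=\bigO(n^2k^{\log7-2})$ and depth $\bigO(\log k)$ for it. With $\lceil S/k\rceil$ processors, the circuit can be evaluated layer by layer in $\bigO(k)$ steps, following a precomputed schedule. Each change performs a bounded number of these steps. Since $3-\log7>\frac16$, this takes $\bigO(n^2/k^{1/6})=\bigO(n^2/\log^c n)$ work.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Let $A$ be the matrix. We maintain indices $\beta(1),\dots,\beta(n)$ of columns of $(A\mid I)$ that form an invertible matrix $C$, together with the inverse of the map $\beta$. The matrix $M=C^{-1}(A\mid I)$ is stored by Lemma~\ref{lem:lazy}. Call row $r$ \emph{spare} if $\beta(r)>n$. The invariant is that all spare rows of $M$ vanish on the first $n$ columns.

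Column $\beta(r)$ of $M$ is the unit vector $e_r$. By the invariant, the rank of $A$ is therefore the number of rows that are not spare, and we keep this number in a counter. If no row is spare, then $A^{-1}[\beta(r),i]=M[r,n+i]$.

A \emph{pivot} on a non-zero entry $M[r,s]$ sets $\beta(r)=s$ and performs the rank-one change
\[
M\gets M-(M[*,s]-e_r)\,M[r,*]\,/\,M[r,s].
\]
To add $\gamma$ to $A[i,j]$, we proceed in three steps.
\begin{enumerate}[(1)]
\item If $j=\beta(r)$ for some $r$, pivot on $M[r,s]$ for the least $s\ne j$ with $M[r,s]\ne0$. Such an $s$ exists because the last $n$ columns of $M$ form an invertible matrix.
\item Column $j$ is now not a column of $C$. Add $\gamma$ times column $n+i$ of $M$ to column $j$.
\item If some spare row $r$ has $M[r,j]\ne0$, pivot on the first such entry.
\end{enumerate}

After step (1), the spare rows vanish on $\{1,\dots,n\}\setminus\{j\}$. Indeed, if $s\le n$, they are zero in column $s$ and do not change. If $s>n$, row $r$ vanishes on this set by the choice of $s$; it becomes spare, and the other rows change by multiples of it. Step (2) affects only column $j$. Step (3) clears column $j$ in all rows that remain spare, by subtracting multiples of a row that vanishes on $\{1,\dots,n\}\setminus\{j\}$. So the invariant is restored.

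The update reads a bounded number of rows and columns and makes at most three rank-one changes. The pivots are found by Lemma~\ref{lem:small}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Let $E$ be the adjacency matrix of the directed graph, with loops ignored, and let $A=nI-E$. The row sums of $E$ are below $n$. Hence $A$ is invertible over the rationals and $A^{-1}=\sum_{k\ge0}E^k/n^{k+1}$. The integer $D_{uv}=\det(A)\,A^{-1}[u,v]$ is thus non-zero if and only if there is a path from $u$ to $v$. Up to sign, $D_{uv}$ is a minor of $A$. Hadamard's inequality bounds $|\det A|$ and $|D_{uv}|$ by $(n+1)^n$.

Say that a prime $p>n$ \emph{accepts} $(u,v)$ if $A$ is invertible modulo $p$ and entry $(u,v)$ of its inverse is non-zero. This holds exactly if $p$ does not divide $\det(A)D_{uv}$. If there is no path, no prime accepts. If there is one, all but at most $2n$ primes above $n$ accept.

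The deterministic algorithm applies Proposition~\ref{prop:rank} to the first $2n+1$ primes above $n$ in parallel and answers yes if one of them accepts. The randomised algorithm uses a single prime, drawn uniformly from the first $\lceil2n^{a+1}\rceil$ primes above $n$.

For \textsc{Matching}, fix a prime $p$ with $n^{a+1}<p\le n^{\bigO(1)}$ and draw independent uniform values $x_{uv}\in\mathbb F_p$ for all $u<v$. Maintain the matrix with $A[u,v]=x_{uv}$ and $A[v,u]=-x_{uv}$ for each edge $\{u,v\}$, and zeros elsewhere. If the $x_{uv}$ are indeterminates, its rank is twice the size of a maximum matching~\cite{Lov79}. The substitution cannot increase the rank. A largest non-zero minor has degree at most $n$, so by the Schwartz--Zippel lemma the rank drops with probability at most $n/p\le n^{-a}$.
\end{proof}

\section{Conclusion}

For a broad class of pointer algorithms, logarithmic sequential time implies constant parallel time with $\bigO(n^\epsilon)$ work. To obtain such a parallel algorithm, it suffices to count the traces of the sequential one.

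Several questions remain open. For unrestricted pointer algorithms we only reach time $\bigO(\log\log n)$, and we do not know whether constant time is possible. The simulation does not cover computed addresses, as they occur in hashing, and it does not give constant time for algorithms that need $\log^2 n$ steps. For directed reachability, the next goals are a deterministic constant-time algorithm with near-quadratic work and any constant-time algorithm with work $\bigO(n^{2-\epsilon})$.

\end{document}
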